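\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-degeneracy in every dimension]{Non-degeneracy of the harmonic structure\\ on Sierpi\'nski gaskets of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the canonical harmonic structure on the $d$-dimensional level-$k$ Sierpi\'nski gasket is non-degenerate for all $d\geq 2$ and $k\geq 2$. This settles Hino's conjecture, which was known for $k=2$ and, by a theorem of Tsougkas, for $d=2$. We also bound the eigenvalues of the harmonic extension matrices from below. In contrast with the planar case, the result fails for other harmonic structures: for $d\geq 3$ and $k\geq 15$ we construct a degenerate one that is regular and fully symmetric.
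\end{abstract}

\section{Introduction}\noindent
Harmonic functions on fractals need not have the unique continuation property. On the Vicsek set, for instance, a harmonic function can be constant on a cell without being constant on the whole set \cite{Ki,St}. A harmonic structure for which this never happens is called \emph{non-degenerate}, and several results on energy measures take non-degeneracy as a hypothesis \cite{H1,H2}. Hino \cite{H1} considered the $d$-dimensional level-$k$ Sierpi\'nski gaskets $SG^d_k$ and conjectured that their canonical harmonic structures are non-degenerate. For $k=2$ this can be read off from explicit formulas, and he verified it by computer for $d=2$ and $k\leq 50$. Tsougkas \cite{Ts} proved it for $d=2$ and all $k$ by means of Tutte's spring theorem \cite{Tu}, and Cao and Qiu \cite{CQ} gave a second proof. Both proofs depend on planarity. In higher dimensions Tsougkas observed that results of \cite{LLW} give invertibility of the extension matrices for almost every choice of edge weights, and he left the canonical case open. Our main theorem proves the conjecture in full.

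\begin{thm}\label{main}
For all $d\geq 2$ and $k\geq 2$ the canonical harmonic structure on $SG^d_k$ is non-degenerate. More precisely, every harmonic extension matrix has positive determinant, and each of its eigenvalues has real part at least
$$\kappa=\frac{1}{k\,(3d)^{k-1}}.$$
\end{thm}

For fixed $k$, the order of $\kappa$ as $d\to\infty$ is optimal, as we show at the end of Section 2.

Let us fix the notation. Put $N=d+1$, let $e_1,\dots,e_N$ be the standard basis of $\mathbb R^N$, and for $n\geq1$ let
$$\Lambda_n=\{x\in\mathbb Z_{\geq0}^N:\ x_1+\dots+x_N=n\}.$$
The gasket $SG^d_k$ is the attractor of the maps $F_y(p)=y+p/k$, $y\in\Lambda_{k-1}$. Its boundary is $V_0=\{q_1,\dots,q_N\}$ with $q_i=ke_i$. The \emph{cell} $F_y(SG^d_k)$ has the vertex set
$$C_y=F_yV_0=\{y+e_1,\dots,y+e_N\},$$
and the union of these sets is $V_1=\Lambda_k$. We make each $\Lambda_n$ a graph by writing $x\sim x'$ when $x'=x-e_a+e_b$ for some $a\neq b$. If $\sigma(x)$ is the number of non-zero coordinates of $x$, then $x$ has $d\sigma(x)$ neighbors. The graph Laplacian is
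$$\Delta u(x)=\sum_{x'\sim x}\big(u(x')-u(x)\big)=\sum_{a:\,x_a>0}\ \sum_{b=1}^N\big(u(x-e_a+e_b)-u(x)\big).$$
The graph $\Lambda_k$ is the first graph approximation $G_1$ of the gasket. It is the edge-disjoint union of the complete graphs on the sets $C_y$. We will also use the graph $\Lambda_{k-1}$, in which adjacent points label cells with a common vertex.

The energies of levels zero and one are
$$E_0(u)=\sum_{a<b}\big(u(q_a)-u(q_b)\big)^2,\qquad E_1(u)=\sum_{y\in\Lambda_{k-1}}E_0(u\circ F_y).$$
A function $h$ on $V_1$ is \emph{harmonic} if it minimizes $E_1$ for its boundary values, or equivalently if $\Delta h=0$ on $V_1\setminus V_0$. By symmetry there is a constant $r$ such that $E_1(h)=rE_0(h)$ for all harmonic $h$. The form $E_0$, with the weight $r$ on every cell, is the \emph{canonical harmonic structure}. Let $h_j$ be the harmonic function with $h_j(q_i)=\delta_{ij}$. The \emph{harmonic extension matrices} are
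$$A_y=\big(h_j(y+e_i)\big)_{i,j=1}^N,\qquad y\in\Lambda_{k-1},$$
so that $A_y$ takes the boundary values of a harmonic function to its values on $C_y$. Non-degeneracy means that all the $A_y$ are invertible. Each $A_y$ fixes the vector $\mathbf 1=(1,\dots,1)$, and we write $\tilde A_y$ for the induced map of $\mathbb R^N/\mathbb R\mathbf 1$.

When $d=2$, every harmonic structure on the gasket is non-degenerate, canonical or not \cite{CQ,Ts}. It is natural to ask whether Theorem \ref{main} holds in the same generality. It does not, even under the assumption of full symmetry.

\begin{thm}\label{counter}
For all $d\geq3$ and $k\geq15$ there is a degenerate regular harmonic structure on $SG^d_k$ that is invariant under all permutations of $V_0$.
\end{thm}

Theorem \ref{main} has a consequence for the Dirichlet form $(\mathcal E,\mathcal F)$ generated by the canonical harmonic structure. The \emph{energy measure} $\nu_f$ of $f\in\mathcal F$ is defined by $\int\varphi\,d\nu_f=2\mathcal E(f,f\varphi)-\mathcal E(f^2,\varphi)$ for $\varphi\in\mathcal F$. A measure is \emph{minimal energy-dominant} if all the $\nu_f$ are absolutely continuous with respect to it, and it is itself absolutely continuous with respect to every measure with that property. Hino \cite{H1} proved that if the canonical harmonic structure on $SG^d_k$ is non-degenerate, then the energy measure of each non-constant harmonic function is minimal energy-dominant. The following is therefore now unconditional. The case $d=2$ is in \cite{Ts}.

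\begin{thm}
Let $d\geq 2$ and $k\geq2$. The energy measures of all non-constant harmonic functions on $SG^d_k$ are minimal energy-dominant, and hence mutually absolutely continuous.
\end{thm}

\section{Reflections and diagonal dominance}
We will show that the discrete gradient of $h_j-h_l$ lies in a fixed cone on the half of the simplex that contains $q_j$. This makes $\tilde A_y$ diagonally dominant in a basis adapted to $y$. Confining a gradient to a cone is a familiar technique from work on the hot spots conjecture \cite{AB,BB,KR}, and Lemma \ref{comm} below is an analytic form of the usual coupling of a zero-range process with a second class particle. No results from those areas are needed.

Fix indices $j\neq l$ and let $\tau$ be the reflection that exchanges the coordinates $x_j$ and $x_l$. We use two elementary facts about a point $x\in\Lambda_n$ with $x_j>x_l$.
\begin{itemize}
\item[(F1)] Every neighbor $x'$ of $x$ satisfies $x'_j\geq x'_l$, with one exception: if $x_j-x_l=1$, then $\tau x=x-e_j+e_l$ is a neighbor of $x$.
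\item[(F2)] If $x\neq ne_j$, then $\sigma(x)\geq2$ and $x$ has $\sigma(x)-1$ neighbors of the form $x'=x-e_a+e_j$. We call them its \emph{upper neighbors}. They satisfy $x'_j=x_j+1>x'_l$. Moreover,
$$\frac{\sigma(x)-1}{d(\sigma(x)+1)}\geq\frac1{3d}.$$
\end{itemize}

The first lemma is the maximum principle for odd functions. The set $U$ in it will be empty until Section 3.

\begin{lem}\label{odd}
Let $U\subset V_1\setminus V_0$ and $H=\{x\in V_1: x_j>x_l\}$. Suppose that $f:V_1\to\mathbb R$ satisfies $f\circ\tau=-f$, $f(q_j)=1$, $f=0$ on $U$, and $\Delta f=0$ on $V_1\setminus(U\cup V_0)$. Then $f\geq0$ on $H$, and $f(x)>0$ whenever a path in $H\setminus U$ joins $x$ to $q_j$. If $U$ is empty, then $f(x)\geq(3d)^{x_j-k}$ on $H$.
\end{lem}

\begin{proof}
Note that $f(x)=0$ when $x_j=x_l$, and that $H\cap V_0=\{q_j\}$. Suppose that $\min_Hf<0$, and take a minimum point $x\in H$ with $x_j$ as large as possible. Then $x\notin U\cup V_0$. By (F1) and oddness, $f(x')\geq f(x)$ for all $x'\sim x$, so $\Delta f(x)=0$ forces equality for all $x'\sim x$. An upper neighbor of $x$ now contradicts the choice of $x$. Hence $f\geq0$ on $H$.

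For $x\in H\setminus(U\cup V_0)$, the equation $\Delta f(x)=0$ and (F1) give
$$d(\sigma(x)+1)f(x)\geq(d\sigma(x)+1)f(x)\geq\sum_{x'\in H,\ x'\sim x}f(x').$$
So positivity spreads from $q_j$ along paths in $H\setminus U$. If $U$ is empty, we keep only the upper neighbors in the sum, and the lower bound follows from (F2) by downward induction on $x_j$.
\end{proof}

For a function $f$ on $V_1$ and $1\leq i\leq N$, define functions on $\Lambda_{k-1}$ by
\begin{equation}\label{defw}
w_i(y)=\frac1N\sum_{b=1}^Nf(y+e_b)-f(y+e_i).
\end{equation}
They describe the gradient of $f$ on the cell $y$, and $\sum_iw_i=0$. Let $\chi_i(y)=1$ if $y_i=0$ and $\chi_i(y)=0$ otherwise.

\begin{lem}\label{comm}
For every $f$, every $i$ and every $y\in\Lambda_{k-1}$,
$$\Big(-\Delta w_i+N\chi_iw_i-\sum_{m=1}^N\chi_mw_m\Big)(y)=(\Delta f)(y+e_i)-\frac1N\sum_{b=1}^N(\Delta f)(y+e_b),$$
where the Laplacian on the left is that of $\Lambda_{k-1}$.
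\end{lem}

\begin{proof}
Put $g_i(y)=f(y+e_i)$. In the double sum defining $(\Delta f)(y+e_i)$, the indices $a$ with $y_a>0$ contribute $\Delta g_i(y)$. If $y_i=0$ there is one further index, $a=i$, and it contributes $\sum_b(f(y+e_b)-f(y+e_i))=Nw_i(y)$. Thus
$$(\Delta f)(y+e_i)=\Delta g_i(y)+N\chi_i(y)w_i(y).$$
Subtracting from this identity its average over $i$ gives the claim.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{cone}
Let $f=h_j-h_l$ and define $w_i$ by \eqref{defw}. If $y\in\Lambda_{k-1}$ and $y_j\geq y_l$, then
$$w_i(y)\geq0\quad\text{for all } i\neq j,\qquad\text{and}\qquad w_l(y)\geq\kappa.$$
\end{prop}

\begin{proof}
Set
$$D=\{y\in\Lambda_{k-1}:y_j>y_l\},\qquad Z=\{y\in\Lambda_{k-1}:y_j=y_l\},\qquad J=\{1,\dots,N\}\setminus\{j\}.$$
Note that $J$ has $d$ elements. We have $f\circ\tau=-f$, so Lemma \ref{odd} applies with $U$ empty.

\smallskip
\emph{Step 1: reflection.} If $y\in Z$, then $f(y+e_i)=0$ for $i\neq j,l$, and $f(y+e_l)=-f(y+e_j)$. Hence
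\begin{equation}\label{mirror}
w_i(y)=0\quad(i\neq j,l),\qquad w_l(y)=f(y+e_j)\geq(3d)^{1-k}\qquad(y\in Z).
\end{equation}
This proves the proposition on $Z$. For every $y\in\Lambda_{k-1}$, oddness and $\sum_iw_i=0$ give
\begin{equation}\label{reflect}
w_i(\tau y)=-w_i(y)\quad(i\neq j,l),\qquad w_l(\tau y)=-w_j(y)=\sum_{m\in J}w_m(y).
\end{equation}

\smallskip
\emph{Step 2: the source term.} The function $\Delta f$ is odd and vanishes outside $V_0$, so it vanishes outside $\{q_j,q_l\}$. Since $E_0(f)=2N$, summation by parts gives
$$2Nr=E_1(f)=-\sum_{x\in V_1}f(x)\Delta f(x)=-2\Delta f(q_j),$$
and so $\Delta f(q_j)=-Nr$. The edges of the simplex with vertices $V_0$ form edge-disjoint paths of length $k$ in $G_1$. The Cauchy--Schwarz inequality along these paths gives $E_1\geq E_0/k$, and therefore $r\geq1/k$.

The only $y\in D$ for which $C_y$ meets $\{q_j,q_l\}$ is $y^*=(k-1)e_j$. Also $\chi_j=0$ on $D$. Lemma \ref{comm} thus yields, for all $i\in J$,
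\begin{equation}\label{system}
-\Delta w_i+d\chi_iw_i-\sum_{m\in J\setminus\{i\}}\chi_mw_m=r\delta_{y^*}\qquad\text{on }D,
\end{equation}
where $\delta_{y^*}$ is the indicator function of $y^*$.

\smallskip
\emph{Step 3: a closed system on $D\times J$.} For $y\in D$, let $\zeta(y)$ be the number of neighbors of $y$ in $Z$. Let $\varepsilon(y)=1$ if $y_j-y_l=1$ and $\varepsilon(y)=0$ otherwise. Let $\Delta_D$ be the Laplacian of the subgraph induced on $D$. Define a matrix $T$, acting on vectors $v=(v_i(y))$ indexed by $(y,i)\in D\times J$, by
\begin{align*}
(Tv)_i&=-\Delta_Dv_i+(\zeta+2\varepsilon+d\chi_i)v_i-\sum_{m\in J\setminus\{i\}}\chi_mv_m\qquad(i\neq l),\\
(Tv)_l&=-\Delta_Dv_l+(\zeta+d\chi_l)v_l-\sum_{m\in J\setminus\{l\}}(\chi_m+\varepsilon)v_m.
\end{align*}
By (F1), the neighbors of $y\in D$ outside $D$ are its $\zeta(y)$ neighbors in $Z$ and, if $\varepsilon(y)=1$, the point $\tau y$. Substituting \eqref{mirror} and \eqref{reflect} for the values at these neighbors turns \eqref{system} into
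\begin{equation}\label{closed}
(Tw)_i(y)=r\delta_{y^*}(y)\quad(i\neq l),\qquad (Tw)_l(y)=r\delta_{y^*}(y)+\sum_{y'\in Z,\ y'\sim y}w_l(y').
\end{equation}
In particular $Tw\geq0$ entrywise.

The off-diagonal entries of $T$ are non-positive. The columns of $\Delta_D$ sum to zero, so the sum of the entries in the column $(y,m)$ of $T$ is
\begin{equation}\label{colsum}
c_{(y,m)}=\begin{cases}\zeta+2\varepsilon+d\chi_m-(d-1)\chi_m-\varepsilon=\zeta+\varepsilon+\chi_m,&m\neq l,\\ \zeta+d\chi_l-(d-1)\chi_l=\zeta+\chi_l,&m=l,\end{cases}
\end{equation}
with all functions evaluated at $y$. These sums are non-negative. They are positive when $y=y^*$, because $\chi_m(y^*)=1$ for $m\in J$.

\smallskip
\emph{Step 4: non-negativity.} Suppose that $B=\{(y,m)\in D\times J:w_m(y)<0\}$ is non-empty. For $\beta\in D\times J$ put $s_\beta=\sum_{\alpha\in B}T_{\alpha\beta}$. If $\beta\notin B$, then $s_\beta\leq0$ and $w_\beta\geq0$. If $\beta\in B$, then $w_\beta<0$ and
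$$s_\beta=c_\beta+\sum_{\alpha\notin B}|T_{\alpha\beta}|\geq0.$$
Thus $s_\beta w_\beta\leq0$ for all $\beta$. Choose $\beta=(y,m)\in B$ with $y_j$ maximal. If $y=y^*$, then $c_\beta>0$. Otherwise $y$ has an upper neighbor $y'\in D$, and $\alpha=(y',m)$ satisfies $\alpha\notin B$ and $T_{\alpha\beta}=-1$. In both cases $s_\beta w_\beta<0$. It follows that
$$0\leq\sum_{\alpha\in B}(Tw)_\alpha=\sum_{\beta\in D\times J}s_\beta w_\beta<0,$$
a contradiction. Hence $w_i\geq0$ on $D$ for all $i\in J$.

\smallskip
\emph{Step 5: the lower bound.} The diagonal entry of $T$ at $(y,l)$ is at most $d\sigma(y)+d$. By Step 4 and the second equation in \eqref{closed},
$$d(\sigma(y)+1)\,w_l(y)\geq r\delta_{y^*}(y)+\sum_{y'\in D,\ y'\sim y}w_l(y')\qquad(y\in D).$$
This gives $w_l(y^*)\geq r/(2d)$. Keeping only the upper neighbors and using (F2), we obtain $w_l(y)\geq r(3d)^{y_j-k}$ on $D$ by downward induction on $y_j$. Since $y_j\geq1$ on $D$ and $r\geq1/k$, we conclude that $w_l(y)\geq\kappa$.
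\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $y\in\Lambda_{k-1}$ and choose $l$ so that $y_l$ is a smallest coordinate of $y$. Write $[v]$ for the class of $v$ in $\mathbb R^N/\mathbb R\mathbf 1$. The classes $[e_j-e_l]$, $j\neq l$, form a basis of this space. Let $M=(M_{ij})_{i,j\neq l}$ be the matrix of $\tilde A_y$ in this basis.

For $j\neq l$, let $w^{j}_i$ denote the functions \eqref{defw} associated with $h_j-h_l$. The vector $A_y(e_j-e_l)$ lists the values of $h_j-h_l$ on $C_y$. Subtracting their mean and using $\sum_iw^j_i=0$, we get
$$\tilde A_y[e_j-e_l]=-\sum_{i=1}^Nw^j_i(y)[e_i]=-\sum_{i\neq l}w^j_i(y)[e_i-e_l].$$
So $M_{ij}=-w^j_i(y)$. By the choice of $l$ we have $y_j\geq y_l$ for every $j$, and Proposition \ref{cone} applies to every column of $M$. It shows that $M_{ij}\leq0$ for $i\neq j$, and that
$$M_{jj}-\sum_{i\neq j,l}|M_{ij}|=\sum_{i\neq l}M_{ij}=w^j_l(y)\geq\kappa.$$
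By Gershgorin's theorem, applied to the columns, every eigenvalue of $M$ has real part at least $\kappa$. The eigenvalues of $A_y$ are those of $M$ together with $1$. Its real eigenvalues are therefore positive, and the others occur in conjugate pairs, so $\det A_y>0$.
\end{proof}

\begin{remark}
For fixed $k$, the power of $d$ in $\kappa$ cannot be improved. Take distinct $a,j,l$, the corner cell $y=(k-1)e_a$, and $f=h_j-h_l$. By oddness, $e_j-e_l$ is an eigenvector of $A_y$ with eigenvalue $f(y+e_j)$. Put $\gamma_m=(k-m)!\,d^{m-k}$ and $\psi(x)=\sum_{m=1}^{x_j}\gamma_m$. If $x_j=m$ with $1\leq m\leq k-1$, then
$$\Delta\psi(x)=(\sigma(x)-1)\gamma_{m+1}-d\gamma_m\leq(k-m)\gamma_{m+1}-d\gamma_m=0=\Delta f(x).$$
Also $f(q_j)=1\leq\psi(q_j)$, and $f=-h_l+h_j\leq0=\psi$ on $\{x_j=0\}$ by Lemma \ref{odd} and oddness. The maximum principle gives $f\leq\psi$, so this eigenvalue is at most $(k-1)!\,d^{1-k}$. We do not claim that $\kappa$ has the optimal dependence on $k$.
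\end{remark}

\begin{remark}
Theorem \ref{main} says that the harmonic coordinates $(h_1,\dots,h_N)$ map the vertices of each cell to those of a non-degenerate simplex, preserving orientation. For $d=2$, Tutte's theorem shows in addition that the simplices of different cells do not overlap. Our argument does not decide whether this holds for $d\geq3$.
\end{remark}

\section{Degenerate harmonic structures}
We now give the cells conductances $c_y>0$ that are invariant under permutations of the coordinates of $y$, and replace $E_1$ by
$$E^c_1(u)=\sum_{y\in\Lambda_{k-1}}c_yE_0(u\circ F_y).$$
By symmetry, the minimum of $E_1^c$ for given boundary values equals $\rho E_0$ for some constant $\rho>0$. Hence $E_0$ and the weights $r_y=\rho/c_y$ form a harmonic structure in the sense of Kigami \cite{Ki}, invariant under all permutations of $V_0$. It is \emph{regular} if $r_y<1$ for all $y$. Harmonic functions and extension matrices are defined as before, with $E_1^c$ in place of $E_1$.

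Our plan is to short-circuit one vertex of a cell to the center of the simplex while leaving a detour from another vertex to a corner. This changes the sign of a factor of the determinant. The construction is in the spirit of the sign change of Jacobians in three-dimensional conductivity found by Briane, Milton and Nesi \cite{BMN}.

\begin{proof}[Proof of Theorem \ref{counter}]
Put $m=\lfloor(k-1)/2\rfloor\geq7$ and $n=k-1-m$, so that $n\in\{m,m+1\}$. Recall that $N\geq4$. Throughout the proof, omitted final coordinates are zero.

\smallskip
\emph{Step 1: the conductances.} Let $\mathcal P$ be the set of points $(y_1,y_2,y_3)\in\Lambda_{k-1}$ with $y_1=n+1$. Let $\mathcal Q$ be the set of points $(y_1,y_2,y_3)\in\Lambda_{k-1}$ with $3\leq y_1,y_2,y_3\leq n+1$. Let $\mathcal C$ consist of all coordinate permutations of points of $\mathcal P\cup\mathcal Q$.

We claim that $\mathcal C$ is connected in the graph $\Lambda_{k-1}$. Each of $\mathcal P$ and $\mathcal Q$ is defined by upper and lower bounds on the coordinates. It is therefore connected, since one can pass from one of its points to another by repeatedly moving a unit from a coordinate that is too large to one that is too small. Both sets contain $(n+1,m-4,3)$, so they lie in one component of $\mathcal C$. This component is preserved by the permutations of $\{1,2,3\}$, which preserve $\mathcal Q$. It is also preserved by those of $\{3,\dots,N\}$, which fix $(n+1,m-1)\in\mathcal P$. These two groups generate the symmetric group, and the claim follows.

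Let $U=\bigcup_{y\in\mathcal C}C_y$. A point of $\mathcal C$ has at most three non-zero coordinates, all at most $n+1$. Moreover, either one of them equals $n+1$ or three of them are at least $3$. Consequently $x\in V_1$ lies outside $U$ in each of the following cases:
\begin{itemize}
\item[(i)] some coordinate of $x$ is at least $n+3$;
\item[(ii)] four coordinates of $x$ are at least $2$;
\item[(iii)] all coordinates of $x$ are at most $n$, and at most two of them exceed $2$.
\end{itemize}
By (i), $U\cap V_0=\emptyset$.

For $t\geq1$ set $c_y=t$ on $\mathcal C$ and $c_y=1$ elsewhere. The indicator function $u$ of $q_j$ is not harmonic and has $E^c_1(u)=d=E_0(u)$. Hence $\rho<1$, and the structure is regular for every $t\geq1$. Let $h^t_j$ and $\tilde A^t_y$ be the analogues of $h_j$ and $\tilde A_y$. They depend continuously on $t$, and $t=1$ is the canonical case.

\smallskip
\emph{Step 2: the limit $t\to\infty$.} We have $0\leq h^t_j\leq1$, and $E^c_1(h^t_j)\leq d$ by comparison with $u$. Choose a sequence $t\to\infty$ along which $h^t_j\to g_j$ for all $j$. By the energy bound, $g_j$ is constant on $C_y$ for each $y\in\mathcal C$, and hence on $U$. The $g_j$ sum to $1$ and are permuted by the symmetries of the simplex, so $g_j=1/N$ on $U$. Every edge at a vertex outside $U$ has conductance $1$, so $\Delta g_j=0$ outside $U\cup V_0$. Thus Lemma \ref{odd} applies to each difference $g_j-g_l$. In particular,
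\begin{equation}\label{order}
g_j(x)\geq g_l(x)\qquad\text{whenever }x_j\geq x_l.
\end{equation}

Consider the cell $z=(n,m)$ and its vertices $p_i=z+e_i$. The vertex $p_1=(n+1,m)$ belongs to the cell $(n+1,m-1)\in\mathcal P$, so $p_1\in U$. From $p_3$ we follow the path
\begin{gather*}
p_3=(n,m,1,0),\quad(n,m-1,1,1),\quad(n,m-2,2,1),\quad(n,m-3,2,2),\\
(n+1,m-4,2,2),\quad(n+2,m-5,2,2),\quad(n+3,m-6,2,2),
\end{gather*}
and continue to $q_1$ by moving units to the first coordinate. This path avoids $U$: its first four points satisfy (iii), the next two satisfy (ii), and the rest satisfy (i). It lies in $\{x_1>x_N\}$, so $g_1(p_3)>g_N(p_3)$ by Lemma \ref{odd}. By \eqref{order}, $g_1(p_3)$ is the largest of the numbers $g_j(p_3)$. They sum to $1$ and are not all equal, so
\begin{equation}\label{big}
g_1(p_3)>1/N.
\end{equation}
Finally, by symmetry each of $h^t_1$ and $h^t_2$ takes a single value on $\{p_3,\dots,p_N\}$.

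\smallskip
\emph{Step 3: the case $n=m$.} Exchanging the first two coordinates fixes $z$ and $p_3$ and swaps $p_1$ with $p_2$. Hence $[e_1+e_2]$ is an eigenvector of $\tilde A^t_z$ with the real eigenvalue
$$\theta(t)=(h^t_1+h^t_2)(p_1)-(h^t_1+h^t_2)(p_3).$$
Theorem \ref{main} gives $\theta(1)>0$. Along our sequence, $\theta(t)$ tends to $2/N-2g_1(p_3)$, which is negative by \eqref{big}. So $\theta(t)=0$ for some $t>1$, and $\tilde A^t_z$ is singular for this $t$.

\smallskip
\emph{Step 4: the case $n=m+1$.} The plane spanned by $[e_1]$ and $[e_2]$ is invariant under $\tilde A^t_z$, and the restriction to it has determinant
$$\theta(t)=\det\big(h^t_j(p_i)-h^t_j(p_3)\big)_{i,j=1}^2.$$
For $t=1$ both eigenvalues of the restriction have positive real part by Theorem \ref{main}, so $\theta(1)>0$.

The vertex $p_2=(n,n)$ satisfies (iii) and is adjacent to $p_3$. The argument for \eqref{big} therefore applies to $p_2$ as well, and by symmetry
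$$\alpha:=g_1(p_2)-1/N=g_2(p_2)-1/N>0.$$
Put $\beta_j=g_j(p_3)-1/N$. The path of Step 2 now lies in $\{x_1>x_2\}$, so $\beta_1>\beta_2$ by Lemma \ref{odd}. Along our sequence,
$$\theta(t)\to\det\begin{pmatrix}-\beta_1&-\beta_2\\ \alpha-\beta_1&\alpha-\beta_2\end{pmatrix}=-\alpha(\beta_1-\beta_2)<0.$$
Again $\theta(t)=0$ for some $t>1$, and the corresponding harmonic structure is degenerate.
\end{proof}

\begin{remark}
All the structures in this proof have the same graph $G_1$ and the same symmetries as the canonical one. So in these cases non-degeneracy cannot be deduced from connectivity and symmetry alone. We have not tried to optimize the threshold $k\geq15$.
\end{remark}

\end{document}
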